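# Spherical Subgroups, Chabauty Limits, and Wonderful Compactifications

Claude

*Autonomous unpublished manuscript*

## Abstract

Trettel proved that the diagonal orthogonal groups in $\mathrm{GL}(n;\mathbb R)$, together with their Chabauty limits, form a wonderful compactification of a hyperplane complement. We prove the corresponding theorem for all conjugates of an arbitrary spherical subgroup of a reductive group, over any local field of characteristic zero. On the way we remove the self-normalizing hypothesis from Losev's theorem on Demazure embeddings. As an application we answer a question of Cooper, Danciger and Wienhard on affine symmetric spaces. Finally we show that the theorem fails for non-algebraic subgroups and for subgroups which are only real spherical, and prove substitutes in both cases.

## Summary of Results

The degenerations of a subgeometry are governed by the limits of its automorphism group $H$ under conjugacy in an ambient group $G$. These limits make up the closure $\overline{G\cdot H}$ of the conjugacy class in the Chabauty space $\mathfrak C(G)$ of closed subgroups.

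For $H$ maximal compact in a semisimple Lie group, Guivarc'h, Ji and Taylor [GJT] and Haettel [Ha] identified this closure with the maximal Satake compactification. Cooper, Danciger and Wienhard [CDW] listed the limits of all real symmetric subgroups, and asked whether the closure is again a Satake compactification, in the sense of Gorodnik, Oh and Shah [GOS]. Trettel [Tr] determined the topology for one slice of one example: the diagonal orthogonal groups close up to the maximal wonderful model of the coordinate hyperplane arrangement in $\mathbb{RP}^{n-1}$. Over non-archimedean fields, symmetric subgroups of $\mathrm{SL}_2$ are treated in [CL, Ci].

More is known for Lie algebras. Following work of Demazure, De Concini and Procesi [DP], Brion [Br1] and Luna [Lu2], Losev [Lo] proved that the orbit of a *self-normalizing* spherical subalgebra has smooth closure in the Grassmannian. This does not determine the Chabauty closure, since a Lie algebra does not record the components of a limit group.

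### Spherical Subgroups

Throughout, $k$ is a local field of characteristic zero, $\mathbf G$ is a connected reductive $k$-group, and $G=\mathbf G(k)$ unless stated otherwise. Bold letters denote algebraic groups and varieties, and $N(\cdot)$ is the normalizer in $\mathbf G$.

**Definition.** A $k$-subgroup $\mathbf H<\mathbf G$ is *spherical* if a Borel subgroup, over $\bar k$, has an open orbit on $\mathbf G/\mathbf H$. Its *space of conjugates* is
$$\mathcal O(\mathbf H)=\{\mathbf H'(k)\mid \mathbf H' \text{ is a $k$-subgroup conjugate to }\mathbf H\text{ over }\bar k\}\subset\mathfrak C(G).$$

All symmetric subgroups are spherical. For $\mathbf H=\mathrm O_n<\mathrm{GL}_n$ over $\mathbb R$, the space $\mathcal O(\mathbf H)$ is the space $\mathcal O_n$ of all orthogonal groups from [Tr].

**Theorem A (The Space of Spherical Subgroups).** *Let $\mathbf H<\mathbf G$ be any spherical $k$-subgroup, and let $\mathbf Y$ be the Zariski closure of $\mathbf G\cdot\mathfrak h$ in the Grassmannian of $\mathfrak g$.*

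1. *$\mathbf Y$ is the wonderful compactification of $\mathbf G/N(\mathbf H)$.*
2. *The conjugates of $\mathbf H$ extend to a closed subgroup scheme $\mathcal H\subset\mathbf G\times\mathbf Y$, smooth over $\mathbf Y$. The fiber $\mathbf H_y$ has Lie algebra $y$.*
3. *The map $y\mapsto\mathbf H_y(k)$ is a $G$-equivariant homeomorphism $\mathbf Y(k)\to\overline{\mathcal O(\mathbf H)}$.*

Thus $\overline{\mathcal O(\mathbf H)}$ is a compact $k$-analytic manifold, and the closure of a single conjugacy class is the closure of the corresponding orbit in $\mathbf Y(k)$. In particular $\overline{\mathcal O_n}$ is the manifold of real complete quadrics.

### Symmetric Spaces

Let $\mathbf G$ be semisimple over $\mathbb R$ and $G=\mathbf G(\mathbb R)^\circ$. Let $V_\lambda$ be an absolutely irreducible real representation, and $v\in V_\lambda$ a vector whose stabilizer $\mathbf H$ is symmetric. The Satake compactification $\mathrm{Sat}(v)$ of [GOS] is the closure of the radial projection of $Gv$ to the unit sphere. We call it *maximal* when the highest weight $\lambda$ is regular in the sense of [DP].

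**Corollary B.** *Suppose $\lambda$ is regular, and let $H=G\cap\mathbf H(\mathbb R)$. Then $\overline{G\cdot H}$ is equivariantly homeomorphic to the image of $\mathrm{Sat}(v)$ in $\mathbb P(V_\lambda)$. It is also equivariantly homeomorphic to $\mathrm{Sat}(v^2)$, where $v^2\in V_{2\lambda}$ is the Cartan square. It need not be homeomorphic to $\mathrm{Sat}(v)$.*

So the question of [CDW] has a negative answer as posed, and for these $H$ a positive answer once the highest weight is doubled.

### The Limits of the Theorem

Over $\mathbb R$ one would like to weaken the hypotheses of Theorem A in two ways. The first is to allow groups such as $\mathrm{SO}_0(p,q)$, which are not the full group of real points of an algebraic group.

**Theorem C (Closed Subgroups).** *Let $G$ be a finite cover of an open subgroup of $\mathbf G(\mathbb R)$. Let $H<G$ be any closed subgroup with the Lie algebra of a spherical $\mathbb R$-subgroup. Then $\overline{G\cdot H}$ is a quotient of the space $\widehat Z$ of branches of $Z=G/N_G(H)$ over $\mathbf Y(\mathbb R)$. Taking Lie algebras gives a continuous finite-to-one surjection*
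$$\mathfrak{lie}\colon\overline{G\cdot H}\to\overline{G\cdot\mathfrak h}\subset\mathbf Y(\mathbb R).$$
*For $\mathrm{SO}_0(p,q)<\mathrm{SL}(p+q;\mathbb R)$ the closure is $\widehat Z$ itself, a manifold with corners. If moreover $p,q\ge1$ and $p+q\geq3$, then $\mathfrak{lie}$ is not injective.*

The second is to ask only that $\mathbf H$ be *real spherical*, meaning that a minimal parabolic $\mathbb R$-subgroup has an open orbit on $\mathbf G/\mathbf H$.

**Theorem D (Real Spherical Subgroups).** *If $\mathbf H$ is real spherical and $H=\mathbf H(\mathbb R)$, then $\overline{G\cdot H}$ is a finite union of conjugacy classes. Each of its points is the limit of a conjugate of $H$ along a one-parameter subgroup. However, for the real spherical subgroup $\mathrm{Sp}(2)<\mathrm{SO}(8,1)$ the closure is not a topological manifold, even with boundary.*

We do not treat positive characteristic. We also do not classify the identifications in Theorem C, or the singularities in Theorem D, in general.

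### Structure of the Paper

Section 1 recalls the results we need on wonderful varieties. Section 2 builds the family of groups $\mathcal H$. Section 3 shows that its members have distinct Lie algebras, and proves Theorem A. Section 4 treats orthogonal groups and symmetric spaces. Sections 5 and 6 prove Theorems C and D.

## 1. The Space of Conjugates

Until the last step of Section 3 we work over $\bar k$. Fix opposite Borel subgroups $\mathbf B,\mathbf B^-$ with common maximal torus $\mathbf T$.

**Definition 1.1.** A smooth projective $\mathbf G$-variety with an open orbit is *wonderful* if two conditions hold. First, the complement of the open orbit is a union of smooth prime divisors $D_1,\dots,D_r$ which cross normally and have a common point. Second, the orbit closures are exactly the partial intersections of the $D_i$.

A wonderful variety has one closed orbit, and so a unique $\mathbf B^-$-fixed point $z$. We use four known results; see [Ti, §§29–30] for background.

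**(W1)** [BP] If $\mathbf H$ is spherical then $N(\mathbf H)/\mathbf H$ is diagonalizable. Applied to $\mathbf H^\circ$, this gives $N(\mathbf H)=N(\mathfrak h)$.

**(W2)** [Kn, Cor. 7.6], [BrP, Prop. 2.3] If $\mathbf H$ is spherical then $\mathbf G/N(\mathbf H)$ has a wonderful compactification. It is the unique complete toroidal embedding with one closed orbit. Moreover $N(\mathbf H)$ has finite index in its own normalizer.

**(W3)** [BLV] In a wonderful variety, let $\mathbf Q=\mathbf L\mathbf U\supset\mathbf B$ be the parabolic opposite to the stabilizer of $z$, with $\mathbf T\subset\mathbf L$. There is an $\mathbf L$-stable subvariety $\mathbf S\cong\mathbb A^r$, with origin $z$ and meeting every orbit, such that $\mathbf U\times\mathbf S$ embeds as an open set. On $\mathbf S$ the divisor $D_i$ is $\{s_i=0\}$, and $\mathbf L$ scales $s_i$ by a character $\sigma_i$. The $\sigma_i$ are linearly independent, and each is a sum of simple roots.

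**(W4)** [Lo, Thm. 1] If $\mathfrak n$ is a spherical subalgebra equal to its normalizer, then the closure of $\mathbf G\cdot\mathfrak n$ in the Grassmannian is the wonderful compactification of $\mathbf G/N(\mathfrak n)$.

Fix a spherical subgroup $\mathbf H$. Put $\mathbf N=N(\mathbf H)$ and $\mathbf A=\mathbf N/\mathbf H$, and let $\mathbf W$ be the wonderful compactification of $\mathbf G/\mathbf N$.

By (W1) and (W2) the Lie algebra $\mathfrak n$ of $\mathbf N$ is self-normalizing. So $\mathbf W'=\overline{\mathbf G\cdot\mathfrak n}$ is wonderful by (W4). By uniqueness, the finite group $N(\mathbf N)/\mathbf N$ acts on $\mathbf W$ with quotient $\mathbf W'$. Denote the finite quotient map by $\pi\colon\mathbf W\to\mathbf W'$. It need not be an isomorphism.

**Example 1.2.** Let $\mathbf H=\{(\mathrm{diag}(t,t^{-1}),t)\}<\mathrm{SL}_2\times\mathbb G_m$. Then $\mathbf Y$ is the quadric $\{[X:c]\mid\det X=-c^2\}$ in $\mathbb P^3$, while $\mathbf W'=\mathbb P(\mathfrak{sl}_2)$. The map $\pi$ is the double cover $[X:c]\mapsto[X]$.

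**Lemma 1.3.** *The charts (W3) for $\mathbf W$ and $\mathbf W'$ can be chosen with the same $\mathbf Q$, and so that*
$$\pi(u,s_1,\dots,s_r)=(u,s_1^{m_1},\dots,s_r^{m_r})$$
*for some integers $m_i\geq1$.*

*Proof.* Take a chart $\mathbf U\times\mathbf S'$ for $\mathbf W'$ and put $\mathbf S=\pi^{-1}(\mathbf S')$. As $\pi$ is finite and equivariant, $\mathbf S$ is affine and $\mathbf U\times\mathbf S$ is open in $\mathbf W$. Hence $\mathbf S$ is smooth and irreducible of dimension $r$.

The connected group $[\mathbf L,\mathbf L]$ preserves the finite fibers of $\mathbf S\to\mathbf S'$, so acts trivially. The torus $\mathbf T$ has an $r$-dimensional orbit and fixes $z$. Thus $\mathbf S$ is a smooth affine toric variety with a fixed point, that is, an affine space with a diagonal action. A finite equivariant map between two such spaces has the stated form in suitable coordinates.

The weights $\sigma_i=\sigma_i'/m_i$ are nonnegative rational combinations of simple roots. They lie in the root lattice because the center of $\mathbf G$ acts trivially on $\mathbf W$. The other properties in (W3) pull back from $\mathbf W'$. ∎

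After translating the chart we may assume that $s^0=(1,\dots,1)\in\mathbf S$ is the base point of $\mathbf G/\mathbf N$. Then $\mathbf Q\cap\mathbf N$ is the group $\mathbf L_N=\bigcap\ker\sigma_i<\mathbf L$.

**Lemma 1.4.** $\mathbf N=\mathbf L_N\mathbf H$.

*Proof.* The open $\mathbf B$-orbit of $\mathbf G/\mathbf H$ is preserved by the right action of $\mathbf A$. It is therefore the full preimage of the open orbit $\mathbf Bs^0$ of $\mathbf G/\mathbf N$. So $\mathbf B\cap\mathbf N\subset\mathbf L_N$ is transitive on the fiber $\mathbf N/\mathbf H$ above $s^0$. ∎

## 2. Families of Stabilizers

We prove continuity by arranging groups into a family, as in Part III of [Tr], where the following criterion also appears.

**Lemma 2.1.** *Let $\mathcal F\subset G\times B$ be closed, and suppose the projection to $B$ has a continuous local section through each point of $\mathcal F$. Then the fibers $F_b$ vary continuously in the Chabauty topology.*

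*Proof.* For compact $C\subset G$, the set of $b$ with $F_b\cap C\neq\varnothing$ is closed, because $\mathcal F$ is closed. For open $O\subset G$, the set of $b$ with $F_b\cap O\neq\varnothing$ is open, by the local sections. ∎

A smooth morphism of smooth $k$-varieties is a submersion on $k$-points. So the lemma applies to any closed subgroup scheme of $\mathbf G\times\mathbf X$ which is smooth over a smooth variety $\mathbf X$.

### 2.1 Logarithmic Stabilizers

Stabilizers jump in dimension along the boundary of $\mathbf W$, so they do not form a smooth family. We repair this by discarding the part which acts on the normal directions.

**Definition 2.2.** Let $\mathbf X$ be a smooth irreducible $\mathbf G$-variety, and $D=\bigcup D_i$ a union of smooth invariant prime divisors with normal crossings. The pair is *log homogeneous* if $\mathfrak g\to T_x\mathbf X(-\log D)$ is onto for every $x$. The *logarithmic stabilizer* $\mathbf K_x$ is the subgroup of $\mathbf G_x$ acting trivially on the normal line of each $D_i$ through $x$.

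The Lie algebras of these groups are studied in [Br2, §2.1]. In the spherical setting the groups are the boundary degenerations of [KK, DKKS].

**Proposition 2.3.** *If $(\mathbf X,D)$ is log homogeneous, then $\mathcal K=\{(g,x)\mid g\in\mathbf K_x\}$ is closed in $\mathbf G\times\mathbf X$ and smooth over $\mathbf X$. The Lie algebra of $\mathbf K_x$ is the kernel of $\mathfrak g\to T_x\mathbf X(-\log D)$.*

*Proof.* The line bundle $\mathcal O(D_i)$ is equivariant. Its fiber at $x\in D_i$ is the normal line, and $\mathbf G_x$ acts trivially on its fiber at $x\notin D_i$. So $\mathcal K$ is the set of $(g,x)$ for which $g$ fixes $x$ and acts trivially on all these fibers. This set is closed.

Near a given point choose étale coordinates $t=(t_1,\dots,t_n)$ on an open set $V$, in which the components of $D$ meeting $V$ are $t_1=0,\dots,t_j=0$. Consider the pairs $(g,x)$ with $x,gx\in V$. Delete those with $t(gx)=t(x)$ but $gx\neq x$; they form a closed subset, as $t$ is étale.

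On the remaining open set, the functions $u_i(g,x)=t_i(gx)/t_i(x)$ for $i\le j$ are regular units, because the divisors are invariant. If $gx=x$ and $t_i(x)=0$, then $u_i(g,x)$ is the eigenvalue of $g$ on the normal line. So on this open set $\mathcal K$ is cut out by the $n$ equations
$$u_i(g,x)=1\quad(i\le j),\qquad t_i(gx)=t_i(x)\quad(i>j).$$

At a point $(g,x)\in\mathcal K$, differentiate these in the $\mathbf G$ variable along the right translate of $\xi\in\mathfrak g$. We get $(\xi t_i/t_i)(x)$ for $i\leq j$, and $(\xi t_i)(x)$ for $i>j$. These are the coordinates of $\xi$ in $T_x\mathbf X(-\log D)$. By hypothesis the equations are independent along the fibers, which gives both remaining claims. ∎

**Observation 2.4.** Every component of a scheme smooth over $\mathbf X$ dominates $\mathbf X$. So $\mathcal K$ is the closure of its restriction to $\mathbf X\smallsetminus D$. In particular it is defined over $k$ whenever $\mathbf X$, $D$ and the action are.

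### 2.2 The Family $\mathcal H$

At a point $s\in\mathbf S$, the logarithmic tangent space of $\mathbf W$ is $\mathfrak u\oplus\bigoplus_i\bar k\,s_i\partial_i$. The algebra $\mathfrak q$ maps onto it with kernel $\mathfrak l_N$. As $\mathbf S$ meets every orbit, $\mathbf W$ is log homogeneous.

Write $\mathcal N\to\mathbf W$ for the family of logarithmic stabilizers, with members $\mathbf N_w$ and Lie algebras $\mathfrak n_w$. The morphism $w\mapsto\mathfrak n_w$ agrees with $\pi$ on the open orbit, and hence everywhere. Also $\mathbf L_N<\mathbf N_s$ for all $s\in\mathbf S$.

**Proposition 2.5.** *The quotient map $\mathbf N\to\mathbf A$ extends to a conjugation invariant morphism $\chi\colon\mathcal N\to\mathbf A$, whose restriction $\chi_w$ to each member is a surjective homomorphism. For $s\in\mathbf S$, the restriction of $\chi_s$ to $\mathbf L_N$ is independent of $s$.*

*Proof.* By (W1) finitely many characters embed $\mathbf A$ in a torus $\mathbb G_m^e$. Each defines an equivariant line bundle on $\mathbf G/\mathbf N$, which extends to a line bundle $\mathcal L$ on the smooth variety $\mathbf W$.

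The action extends too. It is an isomorphism between the two pullbacks of $\mathcal L$ to $\mathbf G\times(\mathbf G/\mathbf N)$, and as a rational section on $\mathbf G\times\mathbf W$ it has a divisor $\sum n_i(\mathbf G\times D_i)$. It restricts to the identity on $\{1\}\times\mathbf W$, so every $n_i$ is zero.

Letting $\mathbf N_w$ act on the fibers of these bundles gives a conjugation invariant morphism $\chi\colon\mathcal N\to\mathbb G_m^e$, which is a homomorphism on each member. It takes values in $\mathbf A$ above the open orbit, and so everywhere by Observation 2.4.

Let $l\in\mathbf L_N$. For $t$ in the center of $\mathbf L$, invariance gives $\chi(l,ts^0)=\chi(l,s^0)$. The points $ts^0$ are dense in $\mathbf S$, so $\chi(l,s)$ is independent of $s$. Lemma 1.4 now shows that each $\chi_s$ is onto. As $\mathbf S$ meets every orbit, so is each $\chi_w$. ∎

In characteristic zero a surjective homomorphism is smooth. Therefore $\mathcal N\to\mathbf A\times\mathbf W$ is smooth, and we obtain the family we want.

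**Corollary 2.6.** *The kernel $\mathcal H=\chi^{-1}(1)$ is a closed subgroup scheme of $\mathbf G\times\mathbf W$, smooth over $\mathbf W$. Its members above the open orbit are the conjugates of $\mathbf H$.*

## 3. Computing the Closure

Let $\mathfrak h_w=\ker d\chi_w$ be the Lie algebra of $\mathbf H_w$. This defines an equivariant morphism
$$\delta\colon\mathbf W\to\mathbf Y,\qquad w\mapsto\mathfrak h_w.$$
It is surjective, and it is injective on the open orbit by (W1). We will show that it is an isomorphism. The idea is that whatever $\pi$ forgets is remembered, to first order, by the position of $\mathfrak h_w$ inside $\mathfrak n_w$.

### 3.1 Coordinates on the Slice

Put $\mathfrak l_H=\mathfrak l_N\cap\mathfrak h$. This contains $[\mathfrak l,\mathfrak l]$, so there are subspaces $\mathfrak a,\mathfrak c$ of the center of $\mathfrak l$ with $\mathfrak l_N=\mathfrak l_H\oplus\mathfrak a$ and $\mathfrak l=\mathfrak l_N\oplus\mathfrak c$. Then
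$$\mathfrak g=\mathfrak u^-\oplus\mathfrak l_H\oplus\mathfrak a\oplus\mathfrak c\oplus\mathfrak u.$$
By Section 2.2, for every $s\in\mathbf S$ we have
$$\mathfrak g=\mathfrak n_s\oplus\mathfrak c\oplus\mathfrak u,\qquad\mathfrak n_s=\mathfrak h_s\oplus\mathfrak a,\qquad\mathfrak l_H\subset\mathfrak h_s,\qquad[\mathfrak n_s,\mathfrak n_s]\subset\mathfrak h_s.$$

Choose root vectors $e_\alpha$. For each root $\alpha$ of $\mathfrak u$ there are then unique polynomial maps $\phi_\alpha\colon\mathbf S\to\mathfrak c\oplus\mathfrak u$ and $a_\alpha\colon\mathbf S\to\mathfrak a$ with
$$E_\alpha(s):=e_{-\alpha}+\phi_\alpha(s)\in\mathfrak n_s,\qquad E_\alpha(s)+a_\alpha(s)\in\mathfrak h_s.$$
The vectors $E_\alpha(s)+a_\alpha(s)$, together with $\mathfrak l_H$, span $\mathfrak h_s$.

**Observation 3.1.** The entries of $\phi_\alpha$ are Grassmannian coordinates of $\mathfrak n_s=\pi(s)$. So they lie in the ring
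$$R_0=\bar k[s_1^{m_1},\dots,s_r^{m_r}].$$
Equivariance under $\mathbf T$ gives $a_\alpha(ts)=\alpha(t)a_\alpha(s)$, so $a_\alpha$ is a vector times a monomial of weight $\alpha$. Likewise each entry of $\phi_\alpha$ has weight $\alpha$ or $\alpha+\beta$, for $\beta$ a root of $\mathfrak u$. None of these weights is zero, so all these functions vanish at the origin. Hence $\mathfrak h_z=\mathfrak u^-\oplus\mathfrak l_H$.

**Lemma 3.2.** *If $m_i>1$, then $\sigma_i$ is a simple root occurring in $\mathfrak u$, and $a_{\sigma_i}(s)=s_i\xi_i$ for a nonzero $\xi_i\in\mathfrak a$.*

*Proof.* Let $J$ be the set of indices for which the conclusion holds. Let $R$ be the ring generated by $R_0$ and the $s_j$ with $j\in J$. We claim that every $a_\alpha$ has entries in $R$, and argue by induction on the height of $\alpha$.

Suppose $\alpha$ is simple and $a_\alpha\neq0$. Then $\alpha$ is the weight of a monomial, so it is a sum of $\sigma_j$'s. Each $\sigma_j$ is a nonempty sum of simple roots, so $\alpha=\sigma_j$ for a single $j$. Thus $j\in J$ and $a_\alpha$ has entries in $R$.

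Otherwise write $\alpha=\beta+\gamma$ with $\beta,\gamma$ positive roots, so that $[e_{-\beta},e_{-\gamma}]\neq0$. For a positive root $\mu$ of $\mathfrak l$, put $E_\mu=e_{-\mu}\in\mathfrak l_H$. The bracket $[E_\beta(s),E_\gamma(s)]$ has entries in $R_0$, and it lies in $\mathfrak h_s$.

Write its $\mathfrak u^-$ component as $\sum f_\nu e_{-\nu}$ and its $\mathfrak a$ component as $f$. Bracketing $e_{-\beta}$ or $e_{-\gamma}$ with an element of $\mathfrak c\oplus\mathfrak u$ only produces vectors $e_{-\nu}$ with $\nu$ of smaller height than $\alpha$, along with elements of $\mathfrak q$. So $f_\alpha$ is a nonzero constant, and every other $\nu$ with $f_\nu\ne0$ has smaller height. Membership in $\mathfrak h_s$ says that $f=\sum f_\nu a_\nu$. Hence
$$a_\alpha=f_\alpha^{-1}\Big(f-\sum_{\nu\neq\alpha}f_\nu a_\nu\Big),$$
which has entries in $R$ by induction. This proves the claim.

Now suppose that $m_i>1$ and $i\notin J$. Multiplying $s_i$ by a primitive $m_i$-th root of unity fixes every element of $R$, so it does not change $\mathfrak h_s$. But it moves $s^0$ to another point of the open orbit, where $\delta$ is injective. This is a contradiction. ∎

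### 3.2 The Closure as a Wonderful Variety

As in Luna's approach to the self-normalizing case [Lu2], it is enough to examine the differential at one point.

**Proposition 3.3.** *The differential of $\delta$, as a map to the Grassmannian, is injective at $z$.*

*Proof.* The kernel is a $\mathbf T$-stable subspace of $T_z\mathbf W=\mathfrak u\oplus T_z\mathbf S$. If it is nonzero, it contains a weight vector $v$.

Suppose first that $v\in\mathfrak u$. Then we may take $v=e_\mu$, and $e_\mu$ normalizes $\mathfrak h_z$. As $e_{-\mu}\in\mathfrak h_z$, it follows that $[e_\mu,[e_\mu,e_{-\mu}]]\in\mathfrak h_z$. This is a nonzero multiple of $e_\mu$, contradicting Observation 3.1.

So we may take $v=(X,\partial_i)$, where $X\in\mathfrak u$ is zero or has weight $\sigma_i$. Let $s(\epsilon)\in\mathbf S$ have $i$-th coordinate $\epsilon$ and all others zero. Then $v$ is tangent to the curve $w(\epsilon)=\exp(\epsilon X)s(\epsilon)$.

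The character $\sigma_i$ vanishes on $\mathfrak a\subset\mathfrak l_N$, so $[X,\mathfrak a]=0$. Therefore
$$\mathfrak n_{w(\epsilon)}=\mathrm{Ad}(\exp\epsilon X)\big(\mathfrak h_{s(\epsilon)}\oplus\mathfrak a\big)=\mathfrak h_{w(\epsilon)}\oplus\mathfrak a .$$
Since $\mathfrak h_{w(\epsilon)}$ is constant to first order, so is $\mathfrak n_{w(\epsilon)}$. That is, $d\pi(v)=0$.

By (W4), the chart $\mathbf U\times\mathbf S'$ of $\mathbf W'$ is embedded in the Grassmannian. So Lemma 1.3 forces $X=0$ and $m_i>1$. But then Lemma 3.2 shows that the Grassmannian coordinate $a_{\sigma_i}$ of $\mathfrak h_s$ has derivative $\xi_i\neq0$ along $v=\partial_i$. This is again a contradiction. ∎

**Theorem 3.4.** *The map $\delta\colon\mathbf W\to\mathbf Y$ is an isomorphism.*

*Proof.* The locus where $d\delta$ is not injective is closed and invariant. If it were nonempty it would contain a $\mathbf B^-$-fixed point by Borel's theorem, and that point would be $z$. So $\delta$ is unramified.

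The diagonal is therefore open in $\{(w,w')\mid\delta(w)=\delta(w')\}$. Its complement is projective and $\mathbf G$-invariant, and it misses $(z,z)$, the only $\mathbf B^-$-fixed point of $\mathbf W\times\mathbf W$. So the complement is empty and $\delta$ is injective. A proper, injective, unramified morphism is a closed immersion. ∎

*Proof of Theorem A.* Over $\bar k$, parts (1) and (2) are Theorem 3.4 and Corollary 2.6. The variety $\mathbf Y$ is the closure of an orbit defined over $k$, and $\mathcal H$ is the closure of the family of conjugates above that orbit. So both are defined over $k$.

By Lemma 2.1 the map $y\mapsto\mathbf H_y(k)$ is continuous on $\mathbf Y(k)$. It is injective, since the Zariski closure of $\mathbf H_y(k)$ has Lie algebra $y$. As $\mathbf Y(k)$ is compact and $\mathfrak C(G)$ is Hausdorff, it is a homeomorphism onto a closed set.

The $k$-points of $\mathbf G/\mathbf N$ are the conjugates of $\mathbf H$ defined over $k$, so they map onto $\mathcal O(\mathbf H)$. They are dense in $\mathbf Y(k)$ because $\mathbf Y$ is smooth and irreducible. The image is therefore $\overline{\mathcal O(\mathbf H)}$. ∎

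**Remark 3.5.** Wonderful varieties are spherical [Lu1]. So among subgroups of finite index in $N(\mathfrak h)$, part (1) of Theorem A holds *only* for the spherical ones.

## 4. Orthogonal Groups and Symmetric Spaces

**Example 4.1.** For $\mathrm O_n<\mathrm{GL}_n$, the variety $\mathbf Y$ is the variety of complete quadrics [DP]. Its chart $\mathbf U\times\mathbf S$ is defined over $\mathbb Q$. The group $\mathbf U$ is upper triangular unipotent, and $\mathbf S=\mathbb A^{n-1}$ extends the family of forms
$$q_s=x_1^2+s_1x_2^2+s_1s_2x_3^2+\cdots .$$
In terms of elementary matrices, $\mathfrak h_s$ is spanned by the $e_{ji}-s_i\cdots s_{j-1}e_{ij}$ with $i<j$.

Theorem A shows that $\overline{\mathcal O_n}$ is a closed analytic manifold of dimension $\binom{n+1}2-1$. The space $\overline{\mathcal D_n}$ of [Tr] sits inside it as the closure of the diagonal forms. The same description holds over $\mathbb C$ and over every $p$-adic field.

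*Proof of Corollary B.* Intersecting with the open subgroup $G<\mathbf G(\mathbb R)$ preserves the hypotheses of Lemma 2.1, and does not change Lie algebras. So the proof of Theorem A identifies $\overline{G\cdot H}$ with the closure of $G\cdot\mathfrak h$ in $\mathbf Y(\mathbb R)$.

For regular $\lambda$, the Zariski closure of $\mathbf G[v]$ in $\mathbb P(V_\lambda\otimes\mathbb C)$ is the wonderful compactification of $\mathbf G/N(\mathbf H)$, by [DP]. By uniqueness it is isomorphic to $\mathbf Y$. The isomorphism is defined over $\mathbb R$, because it is so on the open orbit. Hence $\overline{G\cdot H}$ is the closure of $G[v]$ in $\mathbb P(V_\lambda)$, which is the image of $\mathrm{Sat}(v)$.

The Cartan square of a nonzero vector is nonzero. So $[w]\mapsto w^2/\|w^2\|$ maps this closure continuously onto $\mathrm{Sat}(v^2)$. This map is injective: the weight $2\lambda$ is regular too, so its composite with the projection to $\mathbb P(V_{2\lambda})$ is again the embedding of $\mathbf Y$.

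For the last claim take $G=\mathrm{SO}_0(3,1)$ and a spacelike $v\in\mathbb R^{3,1}$, so that $G/H$ is de Sitter space. Then $\mathrm{Sat}(v)$ is the set of non-timelike points of $S^3$, which is $S^2\times[0,1]$ and is simply connected. Its image in $\mathbb{RP}^3$ is the quotient by a free involution, and has fundamental group $\mathbb Z_2$. ∎

## 5. Closed Subgroups

Let $\rho\colon G\to\mathbf G(\mathbb R)$ be a finite covering of an open subgroup. For example, $G$ may be any connected semisimple Lie group with finite center. Let $H<G$ be closed, with the Lie algebra of a connected spherical $\mathbb R$-subgroup $\mathbf H$. This includes all symmetric subgroups in the sense of [CDW]. The family $\mathcal N$ and the map $\chi$ are defined over $\mathbb R$, since they are so above the open orbit.

**Lemma 5.1.** *The group $N_G(H)$ has finite index in $N_G(\mathfrak h)$, and $\Gamma=\chi(\rho(H))$ is discrete in $\mathbf A(\mathbb R)$.*

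*Proof.* The group $N_G(\mathfrak h)=\rho^{-1}(\mathbf N(\mathbb R))$ contains $H$ and has finitely many components. It maps onto an open subgroup of the abelian group $\mathbf A(\mathbb R)$. The kernel has finitely many components, and its identity component is $H^\circ$.

The commutators of a fixed $h\in H$ with $N_G(\mathfrak h)^\circ$ form a connected subset of this kernel containing $1$. They therefore lie in $H^\circ$, so $N_G(\mathfrak h)^\circ$ normalizes $H$. Finally, $N_G(\mathfrak h)/H^\circ\to\mathbf A(\mathbb R)$ is a finite covering of an open subgroup, so it carries the discrete subgroup $H/H^\circ$ to a discrete subgroup. ∎

### 5.1 The Space of Branches

By the lemma, $Z=G/N_G(H)$ is a finite cover of the open orbit $G\cdot\mathfrak h\subset\mathbf Y(\mathbb R)$. We complete this cover in the manner of Fox [Fo].

Each $y\in\mathbf Y(\mathbb R)$ has small coordinate boxes $O$ which are products of intervals and complex discs, with the boundary divisor given by the vanishing of some of the factors. The discs come from conjugate pairs of divisors. The preimage of $O$ in $Z$ has finitely many components, and these are unchanged by shrinking $O$.

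**Definition 5.2.** A *branch* $b$ at $y$ is such a component $O_b$, taken as $O$ shrinks. Let $\widehat Z$ be the set of all branches. A basic neighborhood $\widehat O_b$ of $b$ consists of the branches at points of $O$ which are contained in $O_b$.

The projection $\widehat Z\to\mathbf Y(\mathbb R)$ has finite fibers, and the preimage of $O$ is the union of the $\widehat O_b$. So the projection is proper and $\widehat Z$ is compact, with $Z$ dense in it. When every $D_i$ is defined over $\mathbb R$, the branches are orthants and $\widehat Z$ is a manifold with corners.

**Proposition 5.3.** *The inclusion $Z\to\mathfrak C(G)$ extends to a continuous map $b\mapsto H_b$ on $\widehat Z$. If $b$ is a branch at $y$, then $H_b$ has Lie algebra $y$.*

*Proof.* Consider
$$\mathcal E=\{(g,y)\in G\times\mathbf Y(\mathbb R)\mid\rho(g)\in\mathbf N_y,\ \chi_y(\rho(g))\in\Gamma\}.$$
The map $\mathcal N\to\mathbf A\times\mathbf Y$ is smooth and $\Gamma$ is discrete. So $\mathcal E$ is a closed submanifold which submerses onto $\mathbf Y(\mathbb R)$. Its fiber $E_y$ is a group with Lie algebra $y$.

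Let $\widehat{\mathcal E}$ be the pullback of $\mathcal E$ to $\widehat Z$, and let $\mathcal F\subset G\times Z$ be the tautological family of conjugates of $H$. The group $H$ is open and closed in $E_{\mathfrak h}$. By homogeneity, $\mathcal F$ is open and closed in $\widehat{\mathcal E}|_Z$.

By the submersion theorem, $\widehat{\mathcal E}$ is covered by open sets $C\times\widehat O_b$ with $C$ a ball. The dense subset $C\times O_b$ is connected, so it is either contained in $\mathcal F$ or disjoint from it. Hence the closure $\widehat{\mathcal F}$ of $\mathcal F$ is open and closed in $\widehat{\mathcal E}$.

Lemma 2.1 now shows that the fibers $H_b$ of $\widehat{\mathcal F}$ vary continuously. They are limits of subgroups, hence subgroups, and each is open in the corresponding $E_y$. ∎

Since $\widehat Z$ is compact, $b\mapsto H_b$ is a quotient map onto $\overline{G\cdot H}$. The projection $\widehat Z\to\overline{G\cdot\mathfrak h}$ is a finite-to-one surjection, and it factors through this quotient as $\mathfrak{lie}$. This proves the general part of Theorem C.

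### 5.2 $\mathrm{SO}_0(p,q)$: An Example

Let $H=\mathrm{SO}_0(p,q)<\mathrm{SL}(n;\mathbb R)$, with $n=p+q$. Here $Z$ is the space of forms of unordered signature $\{p,q\}$ up to scale, and $\widehat Z$ is a manifold with corners.

**Proposition 5.4.** *Distinct branches give distinct limits of $\mathrm{SO}_0(p,q)$. This remains true for branches belonging to different unordered signatures.*

*Proof.* Two branches with the same limit group lie over the same point of $\mathbf Y(\mathbb R)$. Since $G$ is Zariski dense in $\mathbf G$, we may move this point into the chart of Example 4.1, and then into $\mathbf S(\mathbb R)$. A branch $b$ there is determined by the signs $\varepsilon_i$ of the coordinates $s_i$ on it.

Let $d_i$ be the diagonal matrix with $-1$ in positions $i,i+1$ and $1$ elsewhere. It lies in $\mathrm{SO}(q_s)$ for every nondegenerate $q_s$, and so defines a section of $\mathcal E$ over all of $\mathbf S(\mathbb R)$. It lies in $\mathrm{SO}_0(q_s)$ exactly when the $x_ix_{i+1}$-plane is definite, that is, when $s_i>0$.

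As $\widehat{\mathcal F}$ is open and closed in $\widehat{\mathcal E}$, we get $d_i\in H_b$ if and only if $\varepsilon_i=+$. So $H_b$ determines $b$. ∎

Thus $\overline{G\cdot H}\cong\widehat Z$. Above the origin of $\mathbf S$ there are $\binom np$ branches, or half as many if $p=q$. This number exceeds one when $p,q\geq1$ and $n\geq3$, which completes the proof of Theorem C.

**Observation 5.5.** The groups $\mathrm{SO}(p,q)$ of all signatures have a common limit, at the origin of $\mathbf S$. By Proposition 5.4, their identity components have pairwise disjoint closures.

## 6. Real Spherical Subgroups

### 6.1 Finiteness of Limits

Let $\mathbf H$ be real spherical, with $G=\mathbf G(\mathbb R)$ and $H=\mathbf H(\mathbb R)$. We use the toroidal embeddings of Knop and Krötz [KK, Thm. 7.1, Cor. 7.5, Cor. 7.12], in the form summarized in [DKKS, §3].

These provide a smooth $\mathbf G$-variety $\mathbf X\supset\mathbf G/\mathbf H$ over $\mathbb R$, with finitely many $\mathbf G$-orbits and with $\mathbf X(\mathbb R)$ compact. It is covered by the translates of an open set $\mathbf U\times\mathbf S$, stable under a real parabolic $\mathbf L\mathbf U$. Here $\mathbf S$ is an $\mathbf L$-equivariant bundle over a homogeneous space of $\mathbf L$. Its fibers are smooth toric varieties for a quotient of a split torus of $\mathbf L$. The boundary of $\mathbf X$ meets each fiber in its toric boundary.

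**Proposition 6.1.** *Let $x_0$ be the base point of $\mathbf G/\mathbf H$. Then $\overline{G\cdot H}$ consists exactly of the groups $\mathbf K_x(\mathbb R)$ with $x\in\overline{Gx_0}\subset\mathbf X(\mathbb R)$. These fall into finitely many conjugacy classes, and each is the limit of a conjugate of $H$ along a one-parameter subgroup.*

*Proof.* The chart shows that $\mathbf X$ is log homogeneous. By Proposition 2.3 and Lemma 2.1, the map $x\mapsto\mathbf K_x(\mathbb R)$ is continuous on the compact space $\mathbf X(\mathbb R)$, and it sends $x_0$ to $H$. This gives the first claim. The second follows because each $\mathbf G$-orbit contains finitely many $G$-orbits of real points.

Let $x\in\overline{Gx_0}$. We may translate $x$ into $\mathbf S(\mathbb R)$. Points of $Gx_0$ near $x$ can be moved into the toric fiber through $x$, using elements of $\mathbf U(\mathbb R)$ and $\mathbf L(\mathbb R)$ near the identity. So $x$ lies in the closure of a component of the real torus in that fiber, and this component lies in $Gx_0$. In a toric chart $\mathbb R^a\times(\mathbb R^\times)^b$ about $x$, we see that $x$ is the limit of a point of this component along a one-parameter subgroup. Continuity finishes the proof. ∎

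For algebraic subgroups, this extends the finiteness and one-parameter statements of [CDW] from symmetric to real spherical subgroups. The Lie algebra version is due to Kuit and Sayag [KS, §8].

### 6.2 $\mathrm{Sp}(2)<\mathrm{SO}(8,1)$: A Singular Closure

View $G=\mathrm{SO}(8,1)$ as the isometry group of hyperbolic $8$-space. Let $K=\mathrm O(8)$ be the stabilizer of a point $o$, and identify the tangent space there with $\mathbb H^2$, where $\mathbb H$ is the quaternions.

The compact group $H=\mathrm{Sp}(2)<K$ is transitive on the ideal boundary $S^7$, so it is real spherical. It is not spherical, since $\dim H=10<16=\dim\mathbf G/\mathbf B$. It fixes only $o$, and its normalizer in $G$ is $N=\mathrm{Sp}(2)\mathrm{Sp}(1)$.

Let $M=\mathrm O(7)$ be the stabilizer in $K$ of $v=(0,1)\in\mathbb H^2$. Let $\tau_t$ be the translations along the geodesic tangent to $v$. Let $U^+$ and $U^-$ be the horospherical subgroups expanded and contracted by conjugation by $\tau_t$ for $t>0$. Write $P^\pm=U^\pm M\{\tau_t\}$ and $H_t=\tau_tH\tau_{-t}$.

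**Calculation 6.2.** *As $t\to\infty$, the groups $H_t$ converge to $H_\infty=(H\cap M)U^+$.*

*Proof.* The group $H\cap M$ lies in every $H_t$. Let $u\in U^+$, so that $\tau_{-t}u\tau_t\to1$. Since $H\to P^-\backslash G$ is a submersion, there are $p_t\to1$ in $P^-$ with $p_t\tau_{-t}u\tau_t\in H$. Then $(\tau_tp_t\tau_{-t})u\in H_t$ converges to $u$.

Conversely, suppose that $g_t\in H_t$ converges to $g$ along a sequence $t\to\infty$. As $g_t$ fixes $\tau_to$, the limit $g$ lies in $P^+$. So for large $t$ we can write $g_t=u_t^-m_t\tau_{r_t}u_t^+$, with each factor convergent and $u_t^-\to1$. Then
$$\tau_{-t}g_t\tau_t=(\tau_{-t}u_t^-\tau_t)\,m_t\tau_{r_t}\,(\tau_{-t}u_t^+\tau_t)\in H,$$
and the last factor tends to $1$. Any accumulation point of these elements lies in $H\cap P^-=H\cap M$. Therefore $r_t\to0$ and $\lim m_t\in H\cap M$, which gives $g\in H_\infty$. ∎

**Proposition 6.3.** *A neighborhood of $H_\infty$ in $\overline{G\cdot H}$ is homeomorphic to the product of $\mathbb R^{19}$ with the open cone on $\mathrm O(3)$.*

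*Proof.* Since $K=MH$, the Cartan decomposition shows that every conjugate of $H$ is $gH_tg^{-1}$ for some $g\in K$ and $t\geq0$. So $(g,t)\mapsto gH_tg^{-1}$ is a quotient map from $K\times[0,\infty]$ onto $\overline{G\cdot H}$. The parameter $t$ is determined by the group, as the distance from $o$ to its fixed point.

For $0<t<\infty$, an element of $K$ normalizing $H_t$ fixes $\tau_to$, and so lies in $M$. Thus the normalizer of $H_t$ in $K$ is $M\cap N$. Similarly the normalizer of $H_\infty$ in $K$ is $M_\infty=N_M(H\cap M)$. Hence the open set $\{t>0\}$ is a bundle over $K/M_\infty$, whose fiber is the open cone on $M_\infty/(M\cap N)$.

On $v^\perp=\mathbb H\oplus\mathrm{Im}\,\mathbb H$, the group $M\cap N$ acts by
$$(x,y)\mapsto(\alpha x\bar\beta,\ \beta y\bar\beta)$$
for unit quaternions $\alpha,\beta$. The subgroup $H\cap M$ is given by $\beta=1$. It follows that $M_\infty=\mathrm{SO}(4)\times\mathrm O(3)$, and that $M\cap N$ is the graph of a homomorphism $\mathrm{SO}(4)\to\mathrm{SO}(3)$. So $M_\infty/(M\cap N)\cong\mathrm O(3)$, and $\dim K/M_\infty=28-9=19$. ∎

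The local homology at $H_\infty$ in degree $21$ is therefore $H_1(\mathrm O(3))=\mathbb Z_2\oplus\mathbb Z_2$. The local homology of a manifold, with or without boundary, has no torsion. Together with Proposition 6.1, this proves Theorem D.

## Bibliography

[BLV] M. Brion, D. Luna, Th. Vust. *Espaces homogènes sphériques.* Invent. Math. 84 (1986).

[BP] M. Brion, F. Pauer. *Valuations des espaces homogènes sphériques.* Comment. Math. Helv. 62 (1987).

[Br1] M. Brion. *Vers une généralisation des espaces symétriques.* J. Algebra 134 (1990).

[Br2] M. Brion. *Log homogeneous varieties.* arXiv:math/0609669.

[BrP] P. Bravi, G. Pezzini. *The spherical systems of the wonderful reductive subgroups.* arXiv:1109.6777.

[CDW] D. Cooper, J. Danciger, A. Wienhard. *Limits of geometries.* arXiv:1408.4109.

[Ci] C. Ciobotaru. *On wonderful compactifications of SL(2,F) for non-Archimedean local fields F.* arXiv:2301.00431.

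[CL] C. Ciobotaru, A. Leitner. *Chabauty limits of groups of involutions in SL(2,F) for local fields.* arXiv:2208.12247.

[DKKS] P. Delorme, F. Knop, B. Krötz, H. Schlichtkrull. *Plancherel theory for real spherical spaces: construction of the Bernstein morphisms.* arXiv:1807.07541.

[DP] C. De Concini, C. Procesi. *Complete symmetric varieties.* Lecture Notes in Math. 996 (1983).

[Fo] R. H. Fox. *Covering spaces with singularities.* In *Algebraic Geometry and Topology*, Princeton (1957).

[GJT] Y. Guivarc'h, L. Ji, J. C. Taylor. *Compactifications of Symmetric Spaces.* Birkhäuser (1998).

[GOS] A. Gorodnik, H. Oh, N. Shah. *Integral points on symmetric varieties and Satake compactifications.* arXiv:math/0610497.

[Ha] T. Haettel. *Compactification de Chabauty des espaces symétriques de type non compact.* J. Lie Theory 20 (2010).

[KK] F. Knop, B. Krötz. *Reductive group actions.* arXiv:1604.01005.

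[Kn] F. Knop. *Automorphisms, root systems, and compactifications of homogeneous varieties.* J. Amer. Math. Soc. 9 (1996).

[KS] J. Kuit, E. Sayag. *On the little Weyl group of a real spherical space.* arXiv:2006.03516.

[Lo] I. Losev. *Demazure embeddings are smooth.* arXiv:0704.3698.

[Lu1] D. Luna. *Toute variété magnifique est sphérique.* Transform. Groups 1 (1996).

[Lu2] D. Luna. *Sur les plongements de Demazure.* J. Algebra 258 (2002).

[Ti] D. Timashev. *Homogeneous spaces and equivariant embeddings.* arXiv:math/0602228.

[Tr] S. Trettel. *Families of Geometries, Real Algebras, and Transitions.* arXiv:1910.02903.
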